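# Groups of exponential growth whose C\*-algebras have finite decomposition rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eckhardt constructed groups $\mathbb Z^3\rtimes\mathbb Z^2$ that are not virtually nilpotent but have strongly quasidiagonal C\*-algebras. We prove that these C\*-algebras have finite decomposition rank. The same holds for the groups arising from all of Berend's toral actions, and for $\mathbb Z[1/6]\rtimes\mathbb Z^2$. This disproves the conjecture of Eckhardt and Wu that finite decomposition rank characterizes virtual nilpotence among finitely generated elementary amenable groups.

## 1. Introduction

### Previous results

Hadwin [H] asked which groups have strongly quasidiagonal C\*-algebras. Eckhardt [E] used Berend's theorem [B] to give examples of the form $\mathbb Z^3\rtimes\mathbb Z^2$ that are not virtually nilpotent. He also proved that $\mathbb Z^d\rtimes\mathbb Z$ is virtually nilpotent whenever all quotients of its C\*-algebra are finite.

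Finite decomposition rank, written $\operatorname{dr}<\infty$, implies strong quasidiagonality [KW, Theorem 5.3]. It also implies finite nuclear dimension. The main later results are the following.

- Finitely generated virtually nilpotent groups satisfy $\operatorname{dr}C^*(G)<\infty$ (Eckhardt, Gillaspy and McKenney [EGM]).
- Crossed products of finite-dimensional compact metric spaces by finitely generated virtually nilpotent groups have finite nuclear dimension (Hirshberg and Wu [HW]).
- Virtually polycyclic groups satisfy $\dim_{\rm nuc}C^*(G)<\infty$ (Eckhardt and Wu [EW]).

Eckhardt and Wu proposed the following conjecture. They verified it for the groups $\mathbb Z^d\rtimes\mathbb Z$ and for wreath products of finitely generated virtually nilpotent groups.

**Conjecture** ([EW, Introduction]). *A finitely generated elementary amenable group is virtually nilpotent if and only if its group C\*-algebra has finite decomposition rank.*

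### New results

Consider Berend's conditions on a finitely generated abelian group $\Gamma\le GL_d(\mathbb Z)$.

- **(B1)** For some $\gamma\in\Gamma$, every $\gamma^n$ with $n\ge1$ has irreducible characteristic polynomial.
- **(B2)** For each common eigenvector of $\Gamma$, some element of $\Gamma$ has corresponding eigenvalue of modulus greater than $1$.

**Theorem A.** *The algebra $C^*(G)$ has finite decomposition rank in each of the following cases.*

1. *$G=\mathbb Z^d\rtimes\Gamma$, where $\Gamma$ satisfies (B1) and (B2) and has rank at least $2$. This includes Eckhardt's groups $\mathbb Z^3\rtimes\mathbb Z^2$.*
2. *$G=\mathbb Z[1/pq]\rtimes\mathbb Z^2$, where the generators act by multiplication by multiplicatively independent integers $p,q\ge2$.*

*These groups are finitely generated, metabelian and of exponential growth. Hence the conjecture is false, even for polycyclic groups.*

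**Corollary B.** *Let $\mathbb Z^k\cong\Gamma\le GL_d(\mathbb Z)$ satisfy (B1) and (B2). Then $C^*(\mathbb Z^d\rtimes\Gamma)$ has finite decomposition rank if and only if it is strongly quasidiagonal, if and only if $k\ge2$.*

Both statements follow from a dynamical theorem. Recall that a homeomorphism $s$ is *expansive* if there is $c>0$ such that $\sup_{j\in\mathbb Z}\operatorname{dist}(s^jx,s^jx')\le c$ implies $x=x'$.

**Theorem C.** *Let a finitely generated abelian group $\Gamma$ of rank $k$ act faithfully on an infinite compact metric space $X$. Suppose that*

- *(a) every proper closed invariant subset of $X$ is finite;*
- *(b) the points with finite orbit are dense;*
- *(c) some $s\in\Gamma$ acts expansively.*

*Then $A=C(X)\rtimes\Gamma$ satisfies*
$$\operatorname{dr}A\le 2\dim_{\rm nuc}A+k+2<\infty .$$

We do not determine the exact value of $\operatorname{dr}A$.

### Method

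In a nuclear dimension approximation, the map from $A$ to a matrix block is a compression by an almost central positive operator. To bound the decomposition rank, we replace such operators by combinations of almost central projections.

We first remove finitely many finite orbits, using a cut-off function whose transition region is small for all invariant Radon measures (§3). This produces operators that are projections up to an error of relatively small rank (§4). Stable uniqueness lets finite-dimensional representations absorb that error (§5).

The use of absorption to obtain quasidiagonalizing projections is inspired by [BD], [TWW] and [S]. Lemma 2.2 adapts the extension argument of [WZ, Proposition 2.9]. No classification of invariant measures is needed.

## 2. Preliminaries

Until §7, $X$, $\Gamma$ and $A$ are as in Theorem C. Fix a finite symmetric generating set $S\subset\Gamma$ containing the identity. A function $e$ is *$\delta$-invariant* if $\|e\circ t-e\|<\delta$ for all $t\in S$.

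For a positive contraction $y$, put
$$\partial y=y-y^2 .$$
We write $\operatorname{her}(y)$ for the hereditary subalgebra generated by a positive element $y$.

### The algebra $A$

The space $X$ has no isolated points. Indeed, an isolated point would have finite orbit by (b), and the complement of this orbit would violate (a).

Each nontrivial element of $\Gamma$ has a proper closed invariant fixed set, which is finite by (a). So the action is topologically free (compare [BS, Proposition 2.3]). By [AS], **every nonzero closed ideal of $A$ meets $C(X)$ nontrivially.**

If $F$ is a nonempty finite invariant set, then $C(F)\rtimes\Gamma$ is a finite direct sum of matrix algebras over $C(\mathbb T^k)$. These quotients separate the points of $A$, by (b) and faithfulness of the expectation onto $C(X)$. Thus $A$ is residually finite-dimensional.

The algebra $A$ is separable and nuclear, and it satisfies the UCT [Tu]. By (c) and Mañé's theorem [M], $X$ is finite-dimensional. Hence
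$$r:=\dim_{\rm nuc}A<\infty$$
by [HW]. For the groups in Theorem A(1), this also follows from [EW].

### Coloured maps

Call a map $T:A\to B$ *$l$-coloured* if $T=\sum_{i=1}^l\varphi_i\psi_i$, where each $\psi_i$ is a **unital** completely positive (c.p.) map into a finite-dimensional C\*-algebra, and each $\varphi_i$ is c.p. of order zero. Zero summands are allowed.

If $\mathrm{id}_A$ is a point-norm limit of $l$-coloured maps, then $\operatorname{dr}A\le l-1$. Indeed, the map $\sum_i\varphi_i$ on the direct sum has norm $\|T(1)\|\to1$, so it can be rescaled to a contraction.

Fix a separable infinite-dimensional Hilbert space $H$. A *pair* $(\pi,h)$ consists of a unital representation $\pi:A\to B(H)$ and a finite-rank positive contraction $h\in B(H)$.

A statement holds for all *sufficiently central* pairs if there are a finite set $\mathcal G\subset A$ and $\delta>0$ such that it holds whenever $\|[h,\pi(a)]\|<\delta$ for all $a\in\mathcal G$. For a fixed continuous function $\theta$ and a fixed $a$, polynomial approximation shows that $\|[\theta(h),\pi(a)]\|$ is arbitrarily small for sufficiently central pairs.

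**Lemma 2.1.** *Let $\mathcal G\subset A$ be finite and $\delta>0$. There are a finite-dimensional algebra $E=E^{(0)}\oplus\dots\oplus E^{(r)}$ and c.p. maps $\psi:A\to E$, $\varphi:E\to A$ such that:*

- *$\|\varphi\psi(a)-a\|<\delta$ for $a\in\mathcal G$, and each $\varphi|_{E^{(i)}}$ is contractive of order zero;*
- *each matrix block of $\psi$ has the form $a\mapsto\iota(h^{1/2}\pi(a)h^{1/2})$, where $\iota$ is a \*-homomorphism defined on $B(hH)$ and $(\pi,h)$ is a pair with $\|[h,\pi(a)]\|<\delta$ for $a\in\mathcal G$.*

*Proof.* By [WZ, Proposition 3.2], there are approximations realizing the nuclear dimension in which the contractive maps $\psi$ are asymptotically of order zero.

Write a block of $\psi$ as $\psi'=V^*\pi(\cdot)V$ by Stinespring's theorem, and put $h=VV^*$. The polar decomposition $V=h^{1/2}U$ gives the required form, with $\iota(y)=U^*yU$.

For $C=[h,\pi(a)]$ we have $CV=V\psi'(a)-\pi(a)V\psi'(1)$. Hence
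$$
\begin{aligned}
(CV)^*CV={}&\psi'(a^*)\psi'(1)\psi'(a)-\psi'(a^*)\psi'(a)\psi'(1)\\
&-\psi'(1)\psi'(a^*)\psi'(a)+\psi'(1)\psi'(a^*a)\psi'(1).
\end{aligned}
$$
This expression vanishes for order zero maps, by their structure theorem [WZ, Theorem 1.2]. So $\|Ch\|\to0$, uniformly over the blocks. Using $a^*$ gives $\|hC\|\to0$. Therefore $\|[h^2,\pi(a)]\|\to0$, and so $\|[h,\pi(a)]\|\to0$. ∎

**Lemma 2.2.** *Let $F\subset X$ be a nonempty finite invariant set, $\mathcal F\subset A$ a finite set, and $\varepsilon>0$. There are a neighbourhood $O$ of $F$ and $\delta>0$ with the following property. If $e\in C(X,[0,1])$ is $\delta$-invariant and equals $1$ off $O$, then $a\mapsto(1-e)a$ is within $\varepsilon$ on $\mathcal F$ of a $(k+1)$-coloured map $A\to A$.*

*Proof.* Otherwise take counterexamples $e_n$ for $\delta=1/n$ and neighbourhoods shrinking to $F$. In the norm ultrapower $A_\omega$, the element $g=[1-e_n]$ commutes with $A$ and annihilates $C_0(X\setminus F)$. Thus $a\mapsto ga$ induces a contractive order zero map $C(F)\rtimes\Gamma\to A_\omega$.

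Point evaluations and partitions of unity on $\mathbb T^k$ approximate the identity of $C(F)\rtimes\Gamma$ by $(k+1)$-coloured maps. So $a\mapsto ga$ is within $\varepsilon/2$ on $\mathcal F$ of a $(k+1)$-coloured map into $A_\omega$.

Order zero maps with finite-dimensional domain lift to order zero maps, because cones over finite-dimensional algebras are projective. Lifting contradicts the choice of the $e_n$. ∎

### Ultraproducts

Fix a free ultrafilter $\omega$ on $\mathbb N$. "Almost all" refers to $\omega$. Let $M$ be the norm ultrapower of $B(H)$, and let $\mathcal K\subset M$ be the closed ideal of elements represented by sequences of finite-rank operators.

A projection $q\in\mathcal K$ lifts to finite-rank projections $q_n$. We say that $q$ has *unbounded rank* if $\lim_\omega\operatorname{rank}q_n=\infty$. Let $I(q)$ be the closed ideal of $M$ generated by $q$. Comparing ranks shows that the ideals $I(q)$, $q\in\mathcal K$, are totally ordered by inclusion.

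For a finite-rank operator $y$, let $\nu(y;t)$ be the number of singular values of $y$ greater than $t$. An element of $I(q)$ can be approximated by finite sums $\sum a_iqb_i$. So, for finite-rank $y_n$,
$$[y_n]\in I(q)\ \Longrightarrow\ \text{there is } C \text{ with } \nu(y_n;\tfrac12)\le C\operatorname{rank}q_n\text{ for almost all }n. \tag{1}$$

### Stable uniqueness

We use the theorem of Dadarlat and Eilers in the following form.

**Theorem 2.3.** *Let $C$ be separable and nuclear, let $B$ be unital, and let $\phi:C\to B$ be a \*-homomorphism with $[\phi]=0$ in $KK(C,B)$. Let $\mathcal R$ be a countable separating family of finite-dimensional representations of $C$ that includes a zero representation. For every finite $\mathcal G\subset C$ and $\eta>0$, there are a finite direct sum $\Lambda:C\to M_N$ of members of $\mathcal R$, with repetitions allowed, and a unitary $w\in M_{1+N}(B)$ such that*
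$$\|\phi(c)\oplus\Lambda(c)-w^*(0\oplus\Lambda(c))w\|<\eta\qquad(c\in\mathcal G).$$

To obtain this form, let $\Lambda_\infty$ be the sum of the members of $\mathcal R$, each repeated infinitely often. By Kasparov's theorem [K, Theorem 6], $\Lambda_\infty\otimes1_B$ is absorbing. By [DE, Theorem 3.8], $\phi\oplus\Lambda_\infty$ and $0\oplus\Lambda_\infty$ are asymptotically unitarily equivalent through unitaries in $(K(H)\otimes B)+\mathbb C1$. Up to a scalar, such a unitary is close to one that equals $1$ outside finitely many blocks. Compress to those blocks.

## 3. Cut-off functions with small transition region

The measures in this section may have infinite total mass.

**Proposition 3.1.** *Let $F$ be a nonempty finite invariant set and $Y=X\setminus F$. There is a compact set $K\subset Y$ with $\Gamma K=Y$ and the following property. For every neighbourhood $O$ of $F$ and every $\delta>0$, there is a $\delta$-invariant $e\in C_c(Y,[0,1])$ that equals $1$ off $O$ and satisfies*
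$$\int\partial e\,d\mu\le\delta\,\mu(K)$$
*for every $\Gamma$-invariant Radon measure $\mu$ on $Y$.*

*Proof.* Let $c$ be an expansive constant for $s$. Choose disjoint closed neighbourhoods $V_p$ of the points $p\in F$, of diameter at most $c$, such that $sV_p\cap V_{p'}=\emptyset$ unless $p'=sp$. Put
$$V=\bigcup_pV_p,\qquad K=X\setminus\operatorname{int}V,\qquad D_n=\{x:s^jx\in V\text{ for }|j|\le n\}.$$

An $s$-orbit segment inside $V$ stays within distance $c$ of an orbit segment in $F$. So expansiveness gives $\bigcap_nD_n=F$. It follows that the $D_n$ form a neighbourhood base of $F$. It also follows that the translates of the nonempty open set $X\setminus V\subset K$ cover $Y$.

Define compact sets
$$E_n^\pm=\{x\in K:s^{\pm j}x\in V\text{ for }1\le j\le n\},\qquad E^\pm=\bigcap_nE_n^\pm .$$

**Step 1. The set $Z_n=\{x:s^jx\in V\text{ for }|j|\ge n\}$ is finite.**

Partition $X$ into finitely many sets of diameter at most $c$. By expansiveness, a point $x\in Z_n$ is determined by the parts containing $s^jx$ for $|j|\le n$, together with the sets $V_p$ and $V_{p'}$ containing $s^nx$ and $s^{-n}x$.

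**Step 2. Every invariant Radon measure $\mu$ on $Y$ satisfies $\mu(E^\pm)=0$.**

By symmetry it suffices to treat $E^+$. Choose $j_0\ge1$ with $D_{j_0-1}\subset\operatorname{int}V$. Since $s^jE^+\subset D_{j-1}$, we have $s^jE^+\cap K=\emptyset$ for $j\ge j_0$.

As $E^+\subset K$, no point of $E^+$ has finite orbit, and each point of $X$ lies in at most $j_0$ of the sets $s^jE^+$, $j\in\mathbb Z$. Hence
$$\int_{E^+}\sum_{j\in\mathbb Z}1_K(s^jx)\,d\mu(x)=\sum_{j\in\mathbb Z}\mu(s^jE^+\cap K)\le j_0\,\mu(K)<\infty .$$
So $\mu$-almost every point of $E^+$ lies in the countable set $\bigcup_nZ_n$.

By (a), each $x\in E^+$ has dense $\Gamma$-orbit. Since $X$ has no isolated points, this orbit meets $K$ in infinitely many points. As $\mu(K)<\infty$, we get $\mu(\{x\})=0$. Thus $\mu(E^+)=0$.

**Step 3. For each $\eta>0$ and all large $n$, every such $\mu$ satisfies $\mu(E_n^\pm)\le\eta\mu(K)$.**

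The sets $E_n^\pm$ decrease with $n$. If the claim fails, then for one choice of sign there are invariant Radon measures $\mu_n$ with $\mu_n(K)=1$ and $\mu_n(E_n^\pm)>\eta$.

Every compact subset of $Y$ is covered by finitely many translates of $K$. So a subsequence of $(\mu_n)$ converges vaguely to an invariant Radon measure $\mu$. Since $E_l^\pm$ is compact, $\mu(E_l^\pm)\ge\eta$ for every $l$. This contradicts Step 2.

**Step 4. Construction of $e$.**

Choose an integer $C\ge1$ with $tD_C\subset\operatorname{int}V$ for all $t\in S$. Since $\Gamma$ is abelian, $tD_{l+C}\subset\operatorname{int}D_l$ for all $l\ge0$ and $t\in S$.

Choose an integer $T>2/\delta$ and put $\eta=\delta/(2TC)$. Take $n$ so large that Step 3 applies from $n$ onward and $D_n\subset O$. Put $G_i=D_{n+iC}$. Choose continuous functions $g_i$ with $1_{G_{i+1}}\le g_i\le1_{G_i}$, and set
$$e=1-\frac1T\sum_{i=0}^{T-1}g_i .$$

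This function vanishes near $F$ and equals $1$ off $O$. For $t\in S$ we have $g_{i+2}\circ t\le g_i$. As $S$ is symmetric, this gives $\|e\circ t-e\|\le2/T<\delta$.

Finally, $\partial e$ vanishes off $G_0\setminus G_T$, and
$$D_l\setminus D_{l+1}\subset s^{l+1}E_l^+\cup s^{-l-1}E_l^- .$$
Therefore $\int\partial e\,d\mu\le 2TC\eta\,\mu(K)=\delta\mu(K)$. ∎

## 4. From measures to ranks

For $0\le\alpha<\beta$, the *$[\alpha,\beta]$-ramp* is the function on $[0,\infty)$ that is $0$ on $[0,\alpha]$, is $1$ on $[\beta,\infty)$, and is linear in between. A *ramp inside $[\alpha,\beta]$* is the ramp of a subinterval.

**Lemma 4.1.** *Let $Y\subset X$ be open and invariant, and let $n\ge1$. Let $e,f_1,\dots,f_n\in C_c(Y,[0,1])$, where $f_i=1$ on an open set $W_i$ with $\Gamma W_i=Y$. Assume that*
$$\int\partial e\,d\mu\le\frac{\mu(W_i)}{3n^3}\qquad(1\le i\le n) \tag{2}$$
*for all invariant Radon measures $\mu$ on $Y$.*

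*Let $0<\alpha<\beta$, and let $\gamma$ be a ramp equal to $1$ on $[\alpha,\infty)$. Then there is a finite set $\Theta$ of ramps inside $[\alpha,\beta]$ such that, for every sufficiently central pair $(\pi,h)$, some $\theta\in\Theta$ satisfies*
$$n^2\,\nu\Big((\partial\theta)(h)\pi(e)+\theta(h)\pi(\partial e);\tfrac1n\Big)\le\min_{i\le n}\nu\big(\gamma(h)\pi(f_i);\tfrac12\big). \tag{3}$$

*Proof.* Choose $L\ge1$ such that, for each $i$, the support of $e$ is covered by $L$ translates of $W_i$. Let $T=3n^3L$. Divide $[\alpha,\beta]$ into $T+1$ consecutive intervals, with ramps $\theta_0,\dots,\theta_T$ from left to right. Then
$$\gamma\theta_0=\theta_0,\qquad\theta_l\le\theta_0,\qquad\sum_{l=1}^T\partial\theta_l\le\theta_0 .$$
Put $\Theta=\{\theta_1,\dots,\theta_T\}$.

Suppose the conclusion fails. Then there are pairs $(\pi_v,h_v)$, $v\in\mathbb N$, with $\|[h_v,\pi_v(a)]\|\to0$ for all $a\in A$, each violating (3) for every $\theta\in\Theta$. After passing to a subsequence, the minimum in (3) is attained at a fixed index $i$. Call its value $\rho_v$.

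We obtain a homomorphism $\pi:A\to M$ and an element $h=[h_v]$ commuting with its range. For $y\in M_+$ define
$$\tau(y)=\inf\Big\{\lim_\omega\frac{\operatorname{Tr}y_v}{\rho_v+1}:(y_v)\text{ a bounded positive lift of }y\Big\}\in[0,\infty].$$

This function is homogeneous, subadditive and unitarily invariant. It is also additive. Indeed, any positive lift of $y+y'$ dominates a positive lift of $y$ [P, Proposition 1.5.10], and the difference lifts $y'$. In particular, $\tau$ is monotone.

Put $b_l=(\partial\theta_l)(h)\pi(e)+\theta_l(h)\pi(\partial e)\in M_+$. Since (3) fails, the $v$-th term of the obvious lift of $b_l$ has at least $(\rho_v+1)/n^2$ singular values above $1/n$. Singular values are $1$-Lipschitz in the operator norm, so
$$\tau(b_l)\ge n^{-3}\qquad(1\le l\le T). \tag{4}$$

Define $\lambda(g)=\tau(\theta_0(h)\pi(g))$ for $g\in C(X)_+$. This functional is additive, homogeneous and $\Gamma$-invariant. We claim that $\lambda(g)\le1$ whenever $0\le g\le1_{W_i}$.

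Put $z=\theta_0(h)\pi(g)$ and $w=\gamma(h)\pi(f_i)$, so that $wz=z$. Let $P_v$ be the spectral projection of $|\gamma(h_v)\pi_v(f_i)|$ for $(\frac12,\infty)$. It has rank $\rho_v$. The projection $P=[P_v]$ commutes with $w$, and $\|w(1-P)\|\le\frac12$. Hence $(1-P)z=0$. So $z\le P$ and $\lambda(g)\le\tau(P)\le1$, as claimed.

Since $\Gamma W_i=Y$, a partition of unity shows that $\lambda$ is finite on $C_c(Y)_+$. It is therefore given there by an invariant Radon measure $\mu$, and $\mu(W_i)\le1$. By (2) and (4),
$$\frac T{n^3}\le\sum_{l=1}^T\tau(b_l)\le\lambda(e)+T\lambda(\partial e)\le L+\frac T{3n^3}=\frac{2T}{3n^3}.$$
This is a contradiction. ∎

## 5. Producing projections

In this section $\pi:A\to M$ is a unital \*-homomorphism, and $\mathcal D=\mathcal K\cap\pi(A)'$.

Let $\sigma:A\to M_N$ be a unital representation and $q\in\mathcal K$ a projection. We say that a projection $Q$ *carries* $\sigma\otimes q$ if there are $v_1,\dots,v_N\in M$ with
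$$v_\alpha^*v_\beta=\delta_{\alpha\beta}q,\qquad Q=\sum_\alpha v_\alpha v_\alpha^*,\qquad\pi(a)v_\beta=\sum_\alpha\sigma(a)_{\alpha\beta}v_\alpha\quad(a\in A). \tag{5}$$
In that case $Q\in\mathcal D\cap I(q)$. The property depends only on the unitary equivalence class of $\sigma$, and orthogonal sums carry direct sums.

**Lemma 5.1.** *Let $x\in\mathcal D$ be a positive contraction, and let $q\in\mathcal K$ be a projection of unbounded rank with $q\,\partial x=\partial x$. Then the homomorphism*
$$\phi:C_0(0,1)\otimes A\to qMq,\qquad f\otimes a\mapsto f(x)\pi(a),$$
*has zero $KK$-class.*

*Proof.* Choose a projection $q'\in\mathcal K$ with $q'\ge q$ and $q'x=x$. Put $C=C_0(0,1)\otimes A$, $B=qMq$ and $B'=q'Mq'$.

As a map into $B'$, $\phi$ extends to the contractible algebra $C_0(0,1]\otimes A$. So it suffices to show that $KK(C,B)\to KK(C,B')$ is injective.

Both $B$ and $B'$ are ultraproducts of matrix algebras, so their $K_1$-groups vanish. The UCT [RS], which holds for $\sigma$-unital coefficient algebras, gives a natural exact sequence
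$$0\to\operatorname{Ext}(K_1(C),K_0(B))\to KK(C,B)\to\operatorname{Hom}(K_0(C),K_0(B))\to0,$$
and likewise for $B'$. It therefore suffices to show that $K_0(B)\to K_0(B')$ is split injective.

Let $R_n=\operatorname{rank}q_n$. Taking ranks identifies $K_0(B)$ with the subgroup
$$G=\{[m_n]:\text{for some }L,\ |m_n|\le LR_n\text{ for almost all }n\}$$
of the ultrapower of $\mathbb Z$. The group $G'=K_0(B')$ has the same description, and the map $G\to G'$ is the inclusion. The quotient $G'/G$ is torsion-free.

Taking the limit along $\omega$ in the profinite completion defines a homomorphism $G\to\widehat{\mathbb Z}$. It is onto because $R_n\to\infty$ along $\omega$. Its kernel is divisible: if $m$ is in the kernel and $l\ge1$, then $m/l$ exists in $G$, and it lies in the kernel because $\widehat{\mathbb Z}$ is torsion-free.

For a torsion-free abelian group $T$, the identity $\widehat{\mathbb Z}=\operatorname{Hom}(\mathbb Q/\mathbb Z,\mathbb Q/\mathbb Z)$ gives
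$$\operatorname{Ext}(T,\widehat{\mathbb Z})\cong\operatorname{Hom}(\operatorname{Tor}(T,\mathbb Q/\mathbb Z),\mathbb Q/\mathbb Z)=0 .$$
Hence $\operatorname{Ext}(G'/G,G)=0$, and the inclusion splits. ∎

**Lemma 5.2.** *Let $x$ and $q$ be as in Lemma 5.1. Let $\mathcal F\subset A$ be finite and $\varepsilon>0$. There is a unital finite-dimensional representation $\sigma$ of $A$ with the following property. If $Q$ carries $\sigma\otimes q$ and $xQ$ is a projection, then there is a projection $p\in M$ with*
$$p-(1-Q)x\in\operatorname{her}(\partial x+Q),\qquad\|[p,\pi(a)]\|<\varepsilon\quad(a\in\mathcal F).$$

*Proof.* We may assume that $\mathcal F$ is a self-adjoint set of contractions containing $1$. Let $\eta>0$ be small. Write $y\approx y'$ if $\|y-y'\|$ is at most an absolute constant times $\eta$.

Let $\chi=1_{[1/2,\infty)}$, and put $g(t)=\chi(t)-t$ on $[0,1]$. Since $g$ vanishes continuously at $0$ and $1$, there is $f\in C_0(0,1)$ with $0\le f\le1$ and $|(1-f)g|\le\eta$.

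Apply Theorem 2.3 to $\phi$. Use the representations $\mathrm{ev}_t\otimes\sigma'$, where $t\in\mathbb Q\cap[0,1)$ and $\sigma'$ runs through a countable separating family of unital finite-dimensional representations of $A$. The resulting $\Lambda$ has the form $f'\otimes a\mapsto f'(\kappa)\sigma(a)$, where $\sigma:A\to M_N$ is unital and $\kappa\in M_N$ is a positive contraction commuting with $\sigma(A)$.

Work in the corner of $M_{1+N}(M)$ with unit $1\oplus(1_N\otimes q)$, and put
$$\tilde x=x\oplus(\kappa\otimes q),\qquad\tilde\pi=\pi\oplus(\sigma\otimes q),$$
$$\hat x=w^*(0\oplus(\kappa\otimes q))w,\qquad\hat\pi=w^*(0\oplus(\sigma\otimes q))w .$$
With a suitable finite set in Theorem 2.3, we have
$$f(\tilde x)\tilde\pi(a)\approx f(\hat x)\hat\pi(a)\ \ (a\in\mathcal F),\qquad\tilde xf(\tilde x)\approx\hat xf(\hat x),\qquad\partial\tilde x\approx\partial\hat x .$$

The element $\hat x$ has finite spectrum. So $z=g(\hat x)$ is defined, it commutes with $\hat\pi(A)$, and $\hat x+z=\chi(\hat x)$ is a projection. We have $z\approx f(\hat x)z\approx f(\tilde x)z$. Hence, for $a\in\mathcal F$,
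$$\tilde\pi(a)z\approx\tilde\pi(a)f(\tilde x)z\approx\hat\pi(a)f(\hat x)z\approx\hat\pi(a)z .$$
In the same way $\tilde xz\approx\hat xz$. These relations and their adjoints give $[z,\tilde\pi(a)]\approx0$ and
$$(\tilde x+z)-(\tilde x+z)^2=\partial\tilde x+z-z^2-\tilde xz-z\tilde x\approx(\hat x+z)-(\hat x+z)^2=0 .$$

Put $z'=f(\tilde x)zf(\tilde x)$. Then $z'\approx z$ and $z'\in\operatorname{her}(\partial\tilde x)$. For small $\eta$, the spectrum of $\tilde x+z'$ omits $\frac12$, and $\tilde p=\chi(\tilde x+z')$ is a projection with $\tilde p\approx\tilde x+z$. We fix $\eta$ so small that $\|[\tilde p,\tilde\pi(a)]\|<\varepsilon$ for $a\in\mathcal F$.

The algebra $\operatorname{her}(\partial\tilde x)$ is an ideal in $C^*(\tilde x)+\operatorname{her}(\partial\tilde x)$, and $\tilde x$ is a projection modulo this ideal. Therefore
$$\tilde p-\tilde x\in\operatorname{her}(\partial\tilde x). \tag{6}$$

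Now let $Q$ be as in the statement, with $v=(v_1,\dots,v_N)$ as in (5). Since $xQ$ is a projection, $Q$ commutes with $x$ and $Q\,\partial x=0$. The row $u=(1-Q,v_1,\dots,v_N)$ satisfies
$$uu^*=1,\qquad u^*u=(1-Q)\oplus(1_N\otimes q),\qquad u\tilde\pi(a)=\pi(a)u .$$

The projection $u^*u$ commutes with $\tilde x$ and acts as a unit on $\partial\tilde x$. By (6), it commutes with $\tilde p$. So $p=u\tilde pu^*$ is a projection with the required commutator bound.

Finally, $u\tilde xu^*=(1-Q)x+v(\kappa\otimes q)v^*$ and $u(\partial\tilde x)u^*\le\partial x+Q$. Together with (6), these give $p-(1-Q)x\in\operatorname{her}(\partial x+Q)$. ∎

**Proposition 5.3.** *Let $x_0,\dots,x_m,y_1,\dots,y_m\in\mathcal D$ be positive contractions, and let $q_1,\dots,q_m\in\mathcal K$ be projections. Suppose that, for $1\le j\le m$:*

1. *$x_{j-1}x_j=x_j$ and $x_{j-1}y_j=y_j$;*
2. *$q_j\,\partial x_j=\partial x_j$;*
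3. *either $q_j=0$, or $q_j$ has unbounded rank and $\pi(a)y_j\notin I(q_j)$ for all nonzero $a\in A$.*

*Let $\mathcal F\subset A$ be finite and $\varepsilon>0$. Then $\operatorname{her}(x_0)$ contains projections $p_1\ge\dots\ge p_m$ and a positive element $g\in\mathcal D$ of finite spectrum such that*
$$\|[p_j,\pi(a)]\|<\varepsilon\quad(a\in\mathcal F),\qquad\Big\|\sum_{j=1}^mx_j-g-\sum_{j=1}^mp_j\Big\|\le1 .$$

*Proof.* Note that $x_ix_j=x_j$ whenever $i<j$. For each $j$ with $q_j\ne0$, let $\sigma_j$ be given by Lemma 5.2 for $x_j$, $q_j$, $\mathcal F$ and $\varepsilon$.

**Step 1. Placing the representations.** We construct mutually orthogonal projections $Q_1,\dots,Q_m$ such that:

- $Q_j$ carries $\sigma_j\otimes q_j$, with $Q_j=0$ if $q_j=0$;
- $x_iQ_j$ is a projection for all $i$, and equals $Q_j$ for $i<j$.

We proceed downward from $j=m$, placing one irreducible summand $\sigma$ of $\sigma_j$ at a time. The piece placed for each summand will be either fixed or annihilated by each $x_i$.

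Suppose $q_j\neq0$. Let $I=I(q_l)$, with $l\ge j$, be the largest of $I(q_j),\dots,I(q_m)$. Let $Q'$ be the sum of the pieces already placed. Then $Q'\in I\cap\mathcal D$, and $Q'$ commutes with every $x_i$.

Let $\xi$ be the first basis vector of the space of $\sigma$. The closed left ideal $L=\{a\in A:\sigma(a)\xi=0\}$ is separable, so $L=\overline{Ab}$ for a positive contraction $b$. Put $c=1-b$. Then $\|c\|=1$, because $\sigma(c)\xi=\xi$.

For $0<t<1$, the positive element $z=\pi((c-t)_+)y_l$ lies outside $I$, by hypothesis 3. It satisfies $\pi(c)x_{l-1}z=\pi(c)z\ge tz$. Hence $\pi(c)x_{l-1}$ has norm $1$ in $M/I$.

Put $x_{m+1}=0$. The positive elements $x_{i-1}-x_i$, for $l\le i\le m+1$, sum to $x_{l-1}$. They are mutually orthogonal modulo $I$, by hypothesis 2. So, for one such $i$, the positive contraction
$$w=\pi(c)(x_{i-1}-x_i)(1-Q')\in\mathcal K$$
has norm $1$ modulo $I$, and hence also modulo $I(q_j)$.

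Lift $w$ to finite-rank positive contractions $w_n$, and let $(R_n)$ be the rank sequence of $q_j$. Let $P_n$ project onto the span of orthonormal eigenvectors for the $R_n$ largest eigenvalues of $w_n$. Then $P=[P_n]$ is equivalent to $q_j$, so $\|w(1-P)\|=1$. Thus the $R_n$-th eigenvalue tends to $1$ along $\omega$, and $wP=P$.

Choose $v$ with $v^*v=q_j$ and $vv^*=P$. Every positive contraction that dominates $w$ fixes $v$. Therefore
$$\pi(c)v=v,\qquad Q'v=0,\qquad x_{i-1}v=v,\qquad x_iv=0 .$$
In particular $\pi(L)v=0$.

Since $\sigma$ is irreducible, there are $a_\alpha\in A$ such that $\sigma(a_\alpha)$ is the matrix unit $E_{\alpha1}$. The elements
$$a_\alpha^*a_\beta-\delta_{\alpha\beta}1\qquad\text{and}\qquad aa_\beta-\sum_\alpha\sigma(a)_{\alpha\beta}a_\alpha$$
belong to $L$. So the elements $v_\alpha=\pi(a_\alpha)v$ satisfy (5) for $\sigma\otimes q_j$.

The projection $\sum_\alpha v_\alpha v_\alpha^*$ is orthogonal to $Q'$. It is fixed by $x_{i'}$ for $i'<i$ and annihilated by $x_{i'}$ for $i'\ge i$. Since $i\ge j$, this completes the inductive step.

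**Step 2. Nesting the projections.** Put $Q=\sum_jQ_j$ and $B_j=\operatorname{her}(\partial x_j+Q_j)$. The algebras $B_j$ are mutually orthogonal.

Lemma 5.2 gives projections $p_j^0=(1-Q_j)x_j+d_j$, with $d_j\in B_j$, that commute with $\pi(\mathcal F)$ to within $\varepsilon$. If $q_j=0$, then $x_j$ is already a projection and we take $d_j=0$. Each $d_j$ is a difference of positive contractions, so $\|d_j\|\le1$. Define
$$x_j'=(1-Q)x_j+\sum_{i>j}Q_i,\qquad p_j=x_j'+d_j=\Big(1-\sum_{i\ne j}Q_i\Big)p_j^0+\sum_{i>j}Q_i .$$

For $i\ne j$, the projection $Q_i$ commutes with $p_j^0$ and with $\pi(A)$. So $p_j$ is a projection with the required commutator bound.

For $j<l$, the element $x_j'$ acts as a unit on $x_l'$ and on $B_l$, while $B_j$ annihilates both. Hence $p_jp_l=p_l$.

Finally,
$$g:=\sum_j(x_j-x_j')=\sum_j\sum_{i\le j}x_jQ_i$$
is a sum of commuting projections in $\mathcal D$. The difference $\sum_jx_j-g-\sum_jp_j$ equals $-\sum_jd_j$, which has norm at most $1$ by orthogonality. The element $x_0$ acts as a unit on $g$ and on each $p_j$, so they lie in $\operatorname{her}(x_0)$. ∎

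## 6. Proof of Theorem C

Fix a finite set $\mathcal F\subset A$ of contractions and an integer $m\ge1$. Let $(a_i)$ be a dense sequence in $A$. Let $(U_i)$ be a countable base of nonempty open subsets of $X$. For $0\le j\le m$, put
$$\alpha_j=\frac{j+1/2}{m},\qquad\beta_j=\frac{j+1}m,$$
and let $\gamma_j$ be the $[j/m,\alpha_j]$-ramp.

### Choices at stage $n$

By (a) and (b), there is a nonempty finite invariant set $F_n$ containing $X\setminus\Gamma U_i$ for all $i\le n$. Put $Y_n=X\setminus F_n$, and let $K_n$ be given by Proposition 3.1.

For $i\le n$ we have $\Gamma(U_i\cap Y_n)=Y_n$. So there is an open set $W_{i,n}$, with compact closure in $U_i\cap Y_n$, finitely many translates of which cover $K_n$. Then $\Gamma W_{i,n}=Y_n$. Moreover, for invariant measures $\mu$, the number $\mu(K_n)$ is at most a fixed multiple of $\mu(W_{i,n})$. Choose $f_{i,n}\in C_c(U_i\cap Y_n,[0,1])$ equal to $1$ on $W_{i,n}$.

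Proposition 3.1 and Lemma 2.2 now give $e_n\in C_c(Y_n,[0,1])$ such that:

- $e_n$ is $\frac1n$-invariant, and $e_nf_{i,n}=f_{i,n}$ for $i\le n$;
- condition (2) holds for $e_n$ and the sets $W_{i,n}$;
- $a\mapsto(1-e_n)a$ is within $1/n$ on $\mathcal F$ of a $(k+1)$-coloured map.

For each $j$, apply Lemma 4.1 with $\alpha_j,\beta_j,\gamma_j$ to obtain a finite set $\Theta_{j,n}$ of ramps.

Then use Lemma 2.1 to choose $(E_n,\psi_n,\varphi_n)$ with
$$\|\varphi_n\psi_n(e_na)-e_na\|<1/n\qquad(a\in\mathcal F).$$
We require the pair $(\pi,h)$ of every block to be so central that the conclusion of Lemma 4.1 holds for all $j$, and that
$$\|[\theta(h),\pi(a)]\|<\tfrac1n\quad\text{for }\theta\in\{\mathrm{id}\}\cup\bigcup_j\Theta_{j,n},\ \ a\in\{a_1,\dots,a_n,e_n\}. \tag{7}$$

Call a block at stage $n$ *good* if the map $a\mapsto h^{1/2}\pi(e_na)h^{1/2}$ is within $5/m$ on $\mathcal F$ of a $2$-coloured map $A\to B(hH)$.

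**Claim.** *For infinitely many $n$, all blocks at stage $n$ are good.*

The claim implies the theorem. For such an $n$, take the direct sum of the $2$-coloured maps over the blocks of each $E_n^{(i)}$, and compose with the order zero map $\varphi_n|_{E_n^{(i)}}$. The result is again $2$-coloured. Summing over $i$ shows that $a\mapsto\varphi_n\psi_n(e_na)$ is within $5(r+1)/m$ on $\mathcal F$ of a $2(r+1)$-coloured map.

Thus $\mathrm{id}_A$ is within $2/n+5(r+1)/m$ on $\mathcal F$ of a $(2r+k+3)$-coloured map. Since $\mathcal F$ is arbitrary and $m,n$ can be arbitrarily large, $\operatorname{dr}A\le2r+k+2$.

### Proof of the claim

Suppose that every large $n$ has a block that is not good, with pair $(\pi_n,h_n)$. For each $j$, choose $\theta_{j,n}\in\Theta_{j,n}$ satisfying (3) for this pair. In $M$, put
$$\pi=[\pi_n],\qquad h=[h_n],\qquad e=[\pi_n(e_n)],\qquad\vartheta_j=[\theta_{j,n}(h_n)] .$$

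By (7) and the almost invariance of $e_n$, the elements $h,e,\vartheta_0,\dots,\vartheta_m$ commute with each other and with $\pi(A)$. We regard them as functions on the spectrum of the commutative unital algebra that they generate. Then $\vartheta_j=0$ where $h<\alpha_j$, and $\vartheta_j=1$ where $h>\beta_j$.

Define positive contractions in $\mathcal D$ by
$$y_j=\gamma_j(he),\qquad x_j=\vartheta_jy_j\qquad(0\le j\le m).$$
Where $he\le j/m$, we have $x_j=y_j=0$. Where $he>(j+1)/m$, we have $x_j=1$. This gives hypothesis 1 of Proposition 5.3, and also
$$\Big\|he-\frac1m\sum_{j=1}^mx_j\Big\|\le\frac2m . \tag{8}$$

**Hypothesis 2.** The function $\gamma_j$ is $2m$-Lipschitz and vanishes at $0$, so $y_j\le2me$. Where $\vartheta_j>0$ we have $\gamma_j(h)=1$, and so $1-y_j\le2m(1-e)$ there. Consequently
$$\partial x_j\le\vartheta_jy_j\big((1-\vartheta_j)+(1-y_j)\big)\le4m^2b_j,\qquad\text{where }b_j=(\partial\vartheta_j)e+\vartheta_j\,\partial e .$$

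The element $b_j$ is represented by
$$b_{j,n}=(\partial\theta_{j,n})(h_n)\pi_n(e_n)+\theta_{j,n}(h_n)\pi_n(\partial e_n).$$
Choose a projection $q_{j,n}$ of rank $n\,\nu(b_{j,n};1/n)$ that dominates the spectral projection of $|b_{j,n}|$ for $(1/n,\infty)$. Put $q_j=[q_{j,n}]$. Then $b_jq_j=b_j$, and hence $q_j\,\partial x_j=\partial x_j$.

**Hypothesis 3.** The rank of $q_{j,n}$ is a multiple of $n$. So $q_j$ is either zero or of unbounded rank. Suppose $q_j\ne0$. By (3),
$$\nu\big(\gamma_j(h_n)\pi_n(f_{i,n});\tfrac12\big)\ge n\operatorname{rank}q_{j,n}\qquad(n\ge i).$$
Put $\tilde f_i=[\pi_n(f_{i,n})]$. By (1),
$$\gamma_j(h)\tilde f_i\notin I(q_j)\qquad\text{for every }i. \tag{9}$$

The set $\{a\in A:\pi(a)y_j\in I(q_j)\}$ is a closed ideal of $A$. If it is nonzero, it meets $C(X)$ nontrivially. It then contains a function $f$ equal to $1$ on some $U_i$. Since $\pi(f)\tilde f_i=\tilde f_i=e\tilde f_i$, we get
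$$\gamma_j(h)\tilde f_i=\gamma_j(he)\tilde f_i=\pi(f)y_j\tilde f_i\in I(q_j).$$
This contradicts (9). So the ideal is zero, and hypothesis 3 holds.

**Conclusion.** Apply Proposition 5.3 with $\varepsilon=1/(2m^2)$. Write $g=\sum_{\lambda>0}\lambda P_\lambda$ in terms of its spectral projections, and put $p_{m+1}=0$. Define
$$T(a)=\sum_{\lambda>0}\frac\lambda m\,P_\lambda\pi(a)P_\lambda+\sum_{j=1}^m\frac jm\,(p_j-p_{j+1})\pi(a)(p_j-p_{j+1}).$$

The first sum equals $g\pi(a)/m$. For $a\in\mathcal F$, the second is within $2m\varepsilon=1/m$ of $\frac1m\sum_jp_j\pi(a)$. With (8) and Proposition 5.3, this gives
$$\|T(a)-he\,\pi(a)\|\le4/m\qquad(a\in\mathcal F).$$

The families $(P_\lambda)$ and $(p_j-p_{j+1})$ each consist of finitely many mutually orthogonal projections in $\operatorname{her}(x_0)\subset\prod_\omega B(h_nH)$. Lift each family to mutually orthogonal projections in the algebras $B(h_nH)$. The formula for $T$ then defines maps $T_n:A\to B(h_nH)$.

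Each of the two sums in $T_n$ is a unital compression onto a direct sum of orthogonal corners, followed by multiplication by a positive scalar on each corner. The latter map has order zero. So $T_n$ is $2$-coloured.

Since $he\,\pi(a)$ is represented by $h_n^{1/2}\pi_n(e_na)h_n^{1/2}$, the chosen block is good for almost all $n$. This contradiction proves the claim, and with it Theorem C. ∎

## 7. The groups

**Proof of Theorem A(1).** We have $C^*(G)=C(\mathbb T^d)\rtimes\Gamma$ for the dual action, which is faithful. Conditions (B1) and (B2) are preserved by transposition.

Berend's theorem [B, Theorem 2.1] states that, under (B1), (B2) and the rank assumption, the only infinite closed invariant subset of $\mathbb T^d$ is $\mathbb T^d$. This is (a). Rational points have finite orbits, which gives (b).

For each of the finitely many eigenvalue characters $\lambda$ of $\Gamma$, the homomorphism $\log|\lambda|:\Gamma\to\mathbb R$ is nonzero by (B2). Choose $s\in\Gamma$ outside all their kernels. Then $s$ is a hyperbolic toral automorphism, so it is expansive. Theorem C now applies.

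The subgroup $\mathbb Z^d\rtimes_s\mathbb Z$ has exponential growth, and hence so does $G$. ∎

**Proof of Theorem A(2).** The dual of $\mathbb Z[1/pq]$ is the solenoid
$$X=\{(x_n)_{n\ge0}\in(\mathbb R/\mathbb Z)^{\mathbb N}:pq\,x_{n+1}=x_n\}.$$
The action is faithful by multiplicative independence.

A closed invariant set $Z\subset X$ has the same image $Z_0$ in every coordinate, and it is the inverse limit of these images. Furstenberg's theorem [F] states that a closed subset of the circle invariant under multiplication by $p$ and $q$ is finite or is the whole circle. If $Z_0$ is finite, then $|Z|\le|Z_0|$. Otherwise $Z=X$. This proves (a).

The characters that vanish on $l\mathbb Z[1/pq]$ for some $l$ coprime to $pq$ have finite orbits. They form a subgroup of $X$ that separates the points of $\mathbb Z[1/pq]$, so they are dense. This proves (b).

Multiplication by $pq$ is expansive on $X$, because it is the natural extension of an expanding circle map. So Theorem C applies.

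The group contains the Baumslag–Solitar group $BS(1,pq)$, so it has exponential growth. ∎

**Proof of Corollary B.** If $k\ge2$, Theorem A gives finite decomposition rank, and this implies strong quasidiagonality. Condition (B2) excludes $k=0$. If $k=1$, the group is not virtually nilpotent by (B2), so its C\*-algebra is not strongly quasidiagonal by [E, Theorem 3.3]. ∎

**An explicit counterexample.** Let $\alpha=2\cos(2\pi/7)$, a root of the polynomial $t^3+t^2-2t-1$ used in [E]. Both $\alpha$ and $1+\alpha$ are units of $\mathbb Z[\alpha]\cong\mathbb Z^3$. The conjugates of $\alpha$ are approximately $1.247$, $-0.445$ and $-1.802$.

At the first embedding, both units have modulus greater than $1$. At the third, $|\alpha|>1>|1+\alpha|$. So the two units are multiplicatively independent.

No positive power of $\alpha$ is rational, because the only rational units are $\pm1$. Each such power therefore has degree $3$, which gives (B1). No conjugate of $\alpha$ has modulus $1$, which gives (B2). Hence
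$$G=\mathbb Z[\alpha]\rtimes\langle\alpha,1+\alpha\rangle\cong\mathbb Z^3\rtimes\mathbb Z^2$$
is a torsion-free polycyclic group of exponential growth with $\operatorname{dr}C^*(G)<\infty$.

By Corollary B, the C\*-algebra of its normal subgroup $\mathbb Z[\alpha]\rtimes\langle\alpha\rangle$ has infinite decomposition rank. So finite decomposition rank of group C\*-algebras does not pass to normal subgroups, even among polycyclic groups.
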